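\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\pb}{\mathbb{P}^{\rm BM}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kS}{\mathcal{S}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Upper tail of the one-dimensional frog model]{A short proof of the upper tail large deviation for the one-dimensional frog model, with the explicit rate}
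\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T(0,n)$ be the first passage time of the frog model on $\Z$, and let $\mu$ be its time constant. Can, Kubota and Nakajima proved that $\T(0,n)\geq(\mu+\xi)n$ has probability $\exp(-(r_*+o(1))\sqrt{\xi n})$, where $r_*$ is the infimum of an energy defined through Brownian motion. We give a short proof of their theorem, based on blocks of a single size and on the rising sun argument of F.~Riesz. The proof also solves the variational problem: a single barrier is optimal, and $r_*=-\int_0^\infty\log\pp(|Z|\leq a)\,\dd a\approx1.46$, where $Z$ is standard normal.
\end{abstract}

\maketitle

\section{Introduction}

The frog model describes the spread of an infection, or of a combustion front, by moving particles. Each site of $\Z$ holds one frog, and at time zero all frogs sleep except the one at the origin. An active frog performs a simple random walk and wakes up the frogs at the sites it visits.

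The visited region grows linearly \cite{AMP,RS}. However, only about $\sqrt n$ frogs are likely to reach a given site within $n$ steps of their own walks, so a delay of order $n$ is not exponentially unlikely. This slowdown was found by B\'erard and Ram\'irez \cite{BR}, and its logarithmic asymptotics were determined by Can, Kubota and Nakajima \cite{CKN}. The purpose of this paper is to prove the theorem of \cite{CKN} in a simpler way and to compute the constant in it.

\subsection{The main result}
Let $(S^x_k)_{k\geq0}$, $x\in\Z$, be independent discrete-time simple symmetric random walks with $S^x_0=x$. Put $t(x,y):=\inf\{k\geq0:S_k^x=y\}$. The \emph{first passage time} is
\[
\T(x,y):=\inf\Big\{\sum_{i=0}^{k-1}t(x_i,x_{i+1}):k\geq1,\ x_0,\dots,x_k\in\Z,\ x_0=x,\ x_k=y\Big\}.
\]
It satisfies the triangle inequality and is integrable \cite[Section 3]{AMP}. The subadditive ergodic theorem therefore defines a finite \emph{time constant} $\mu$ by
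\begin{equation}\label{lln}
\T(0,n)/n\longrightarrow\mu\qquad\text{almost surely and in }L^1.
\end{equation}
We take no other result on the frog model from the literature.

For $h>0$, let $\kC(h)$ be the class of functions $f:\R\to[0,h]$ that are non-increasing on $(-\infty,0]$, non-decreasing on $[0,\infty)$, and satisfy $\lim_{x\to0}f(x)=0$ and $\lim_{x\to\infty}f(x)=h$. Write $\pb_x$ for the law of standard Brownian motion started at $x$, and $\tau_y$ for its hitting time of $y$. Following \cite{CKN}, define the \emph{energy} of $f$ by
\[
E(f):=-\int_\R\log\theta_f(x)\,\dd x,\qquad
\theta_f(x):=\pb_x\big(\tau_y\geq f(y)-f(x)\ \ \forall y\in\R\big),
\]
and let $r_*:=\inf\{E(f):f\in\kC(1)\}$. Finally, set
\[
q(a):=\sqrt{\frac2\pi}\int_0^ae^{-v^2/2}\,\dd v\quad(0\leq a\leq\infty),\qquad
g:=-\log q,\qquad c_*:=\int_0^\infty g(a)\,\dd a.
\]

\begin{theo}\label{main}
The constant $r_*$ is positive and finite, and for every $\xi>0$,
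\[
\lim_{n\to\infty}\frac1{\sqrt n}\log\pp\big(\T(0,n)\geq(\mu+\xi)n\big)=-r_*\sqrt\xi.
\]
Moreover, $r_*=c_*$, and the infimum defining $r_*$ is attained by $\mathbf 1_{[1,\infty)}$.
\end{theo}

\begin{rem}
The first assertion is \cite[Theorem 1.2]{CKN}. The second appears to be new. Numerically, $c_*\approx1.46$. Section 3 of the arXiv version of \cite{CKN} contains the bound $r_*\leq1/2$, but it is derived from $\log(1-t)\geq-t/2$, which is false on $(0,1)$. Only the finiteness of $r_*$ is needed there.
\end{rem}

\subsection{Related works}
For the continuous-time model, B\'erard and Ram\'irez \cite{BR} placed the slowdown probability between $\exp(-n^{1/2+o(1)})$ and $\exp(-n^{1/3+o(1)})$. Their lower bound comes from holding the front at one site, and so does ours. The cost of such a barrier is the survival probability of a fixed target among walkers with deterministic starting points. The corresponding integral of the logarithm of the error function is known in physics; see Meerson, Vilenkin and Krapivsky \cite{MVK}. Dimensions $d\geq2$ were recently treated in \cite{CKN2}, where the one-dimensional constant is still described variationally.

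The only earlier proof of the limit in Theorem~\ref{main} that we know is the one in \cite{CKN}. It localizes the delay by a covering process over many scales, and extracts the energy by strong approximation and compactness. It then matches the two bounds by approximating a general profile by step functions, which requires a series of deformations and a conditional FKG inequality. It also invokes the lower tail estimate of \cite{BR}. None of these steps is needed here.

We do use three ideas of \cite{CKN}. The first is to combine the inequality \eqref{tri} below with a union bound over profiles. The second is to sort blocks of length $(\log n)^2$ by their crossing times. The third is to delete a set of values from the range of a profile, as in their soft deformation. Lemma~\ref{sun} adapts the rising sun argument of Riesz \cite{Riesz}.

\subsection{Sketch of proof}
The lower bound is a direct computation for one barrier. The upper bound says that no profile $x\mapsto\T(0,x)$ is cheaper, and has three steps.

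\smallskip\noindent\textbf{Step 1: Narrow profiles.} Keeping all active frogs in a narrow interval around the origin costs more than a barrier does. So we may assume that the profile is \emph{wide}.

\smallskip\noindent\textbf{Step 2: Few jumps.} Blocks of length $L\approx(\log n)^2$ that are crossed within time $L^3$ take at most about $\mu n$ time units in total. The other blocks are so few that their positions and exact crossing times can be listed in $e^{o(\sqrt n)}$ ways. It thus suffices to treat one deterministic step function of height $h\approx\xi n$. For such a function, the frogs are subject to independent constraints.

\smallskip\noindent\textbf{Step 3: Comparison with a barrier.} Behind a barrier of height $h$, the frogs that pay at least $g(a)$ fill an interval of length $a\sqrt h$. For any non-decreasing step function of height $h$, the rising sun argument finds at least as many such frogs, wherever the jumps lie. Our profiles may also rise to the left of the origin. When the profile is wide, the cost of this left slope makes up for what it saves.

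\smallskip
The arguments of Steps 1 and 3 also give $E(f)\geq c_*$ for all $f\in\kC(1)$.

\subsection{Organization of the paper}
Section~\ref{s:pre} contains elementary estimates and Step 1. In Section~\ref{s:main} we state three propositions and deduce the theorem. They are proved in Sections~\ref{s:low} (the lower bound), \ref{s:red} (Step 2) and \ref{s:sun} (Step 3).

We use the following notation.
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A\subset\R$, and $\#A$ is the cardinality of $A$.
\item $\gamma(\dd a):=-g'(a)\,\dd a$ on $(0,\infty)$, so that $g(\rho)=\gamma(\{a:a\geq\rho\})$ for $\rho\in[0,\infty]$.
\item $\kappa:=2/\sqrt3$.
\end{itemize}

\section{Preliminaries}\label{s:pre}

Besides Donsker's theorem, we use two classical inequalities. \emph{Harris' inequality} \cite{Harris} says that an increasing and a decreasing event of finitely many independent signs are negatively correlated. \emph{Hoeffding's inequality} \cite{Hoef} says that a sum of $k$ independent variables, each with values in an interval of length $b$, exceeds its mean by $u>0$ or more with probability at most $\exp(-2u^2/(kb^2))$. We also recall that distribution functions converge uniformly whenever they converge weakly to a continuous one.

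\subsection{Estimates for random walk and Brownian motion}
By the reflection principle, $\pb_x(\tau_y\geq s)=q(|y-x|/\sqrt s)$ for $s>0$. For integers $d,h\geq1$, it also gives
\begin{equation}\label{refl}
\pp(t(0,d)>h)=\pp(-d\leq S_h^0<d)\geq\max\Big\{c\Big(1\wedge\frac d{\sqrt h}\Big),\ 1-2e^{-d^2/(2h)}\Big\}
\end{equation}
with a universal $c>0$. The two bounds come from the local central limit theorem and from Hoeffding's inequality.

\begin{lem}\label{hit}
The hitting times have the following properties.
\begin{itemize}
\item[(i)] There are numbers $\eta_L$, tending to $0$ as $L\to\infty$, such that $\pp(t(0,d)\geq s)\leq q(b/\sqrt s)+\eta_L$ for all real $s>0$ and $b\geq L$ and all integers $1\leq d\leq b+1$.
\item[(ii)] If $y<x<z$, the events $\{t(x,y)\geq s\}$ and $\{t(x,z)\geq s'\}$ are negatively correlated. So are $\{\tau_y\geq s\}$ and $\{\tau_z\geq s'\}$ under $\pb_x$.
\item[(iii)] $h^{-1/2}\sum_{d\geq1}\log\pp(t(0,d)>h)\to-c_*$ as the integer $h$ tends to infinity.
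\end{itemize}
\end{lem}

\begin{proof}
(i) We have $t(0,d)\leq t(0,\lfloor b\rfloor+1)$. As $b\to\infty$, the latter divided by $b^2$ converges in law to $\tau_1$ under $\pb_0$, whose law is continuous.

(ii) The first event is increasing in the steps of $S^x$ and the second is decreasing, so Harris' inequality applies. Donsker's theorem gives the Brownian case.

(iii) The expression equals $\int_0^\infty\log\pp(t(0,\lceil a\sqrt h\rceil)>h)\,\dd a$. The integrand tends to $-g(a)$, and \eqref{refl} provides an integrable bound.
\end{proof}

\begin{lem}\label{exit}
The following bounds hold for every starting point and every $s\geq0$.
\begin{itemize}
\item[(i)] Brownian motion stays in a given interval of length $w$ during $[0,s)$ with probability at most $\frac4\pi\exp(-\pi^2s/(2w^2))$.
\item[(ii)] There is $m_0$ such that, for $m\geq m_0$, the exit time $\zeta$ of simple random walk from an interval of at most $m$ sites satisfies $\pp(\zeta>s)\leq\frac32\exp(-9s/(2m^2))$.
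\end{itemize}
\end{lem}

\begin{proof}
A path from the center of an interval visits any given point of the interval, or its mirror image, before it exits. By the strong Markov property, it is enough to start at the center. For (i), the probability is then the alternating series
\[
\frac4\pi\sum_{k\geq0}\frac{(-1)^k}{2k+1}\exp\Big(-\frac{(2k+1)^2\pi^2s}{2w^2}\Big)
\]
(see \cite[Section X.5]{Feller}), which is at most its first term.

For (ii), enlarge the interval to $2\lfloor m/2\rfloor+1$ sites and start at its center. The distribution function of $\zeta/m^2$ converges uniformly to that of the Brownian exit time with $w=1$. We have $\frac4\pi e^{-\pi^2u/2}<\frac32e^{-9u/2}$ for $u\in[0,1]$, and $\frac4\pi e^{-\pi^2/2}<e^{-9/2}$. Hence for large $m$ and all starting points, (ii) holds for $s\leq m^2$, and $\pp(\zeta>m^2)\leq e^{-9/2}$. The Markov property at multiples of $m^2$ gives (ii) for all $s$.
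\end{proof}

\begin{lem}\label{const}
We have $\int a^2\,\gamma(\dd a)\leq\int a\,\gamma(\dd a)=c_*$ and $0<c_*\leq\sqrt{3\pi}/2$.
\end{lem}

\begin{proof}
The equality is Fubini's theorem, and $c_*>0$ is clear. Write $a\,\gamma(\dd a)=\omega(a)e^{-a^2/3}\dd a$. Then
\[
\frac1{\omega(a)}=e^{-a^2/3}\frac{q(a)}{aq'(a)}=\int_0^1e^{a^2(1-3v^2)/6}\,\dd v.
\]
As a function of $a^2$, the right side is convex, with value $1$ and derivative $0$ at zero. So $\omega$ is non-increasing and at most $1$. It follows that $c_*\leq\int_0^\infty e^{-a^2/3}\dd a=\sqrt{3\pi}/2$, and that
\[
\int(a^2-a)\,\gamma(\dd a)\leq\omega(1)\int_0^\infty(a-1)e^{-a^2/3}\,\dd a=\omega(1)\,\frac{3-\sqrt{3\pi}}2<0.\qedhere
\]
\end{proof}

\subsection{Growth of the frog model near the origin}
Write $F(x):=\T(0,x)$. This function is integer-valued and $F(0)=0$. Since the walks cannot skip sites, $F$ increases strictly as $x$ moves away from $0$ in either direction. The triangle inequality gives
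\begin{equation}\label{tri}
t(x,y)\geq\T(x,y)\geq F(y)-F(x)\qquad(x,y\in\Z).
\end{equation}
List the sites as $x_0=0,x_1,x_2,\dots$ in order of increasing $F$, the left site first in case of a tie, and put $\sigma_m:=F(x_m)$. Every initial segment of this list is an interval of $\Z$.

\begin{lem}\label{start}
For all large $h$, with probability at least $1-e^{-c_*\sqrt h}$,
\begin{equation}\label{grow}
\sigma_m\leq h^{3/4}+\kappa\sqrt h\,m\qquad\text{for all integers }0\leq m\leq\sqrt h/\kappa.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $m\geq1$ is the first index at which \eqref{grow} fails. Let $\zeta_k$ be the exit time of $S^{x_k}$ from $\{x_0,\dots,x_{m-1}\}$. Outside this set $F\geq\sigma_m$, so \eqref{tri} gives
\[
\zeta_0>h^{3/4},\qquad\zeta_k\geq\sigma_m-\sigma_k>\kappa\sqrt h\,(m-k)\quad(0\leq k<m).
\]
If $m<m_0$, then $S^0$ stays in $[-m_0,m_0]$ up to time $h^{3/4}$. This has probability at most $\exp(-c'h^{3/4})$ for some $c'>0$ and all large $h$.

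Now fix $m\geq m_0$. There are at most $2^m$ possible sequences $(x_0,\dots,x_{m-1})$. For each fixed sequence the $\zeta_k$ are independent. By Lemma~\ref{exit}-(ii) and $\sum_{k<m}(m-k)\geq m^2/2$, the first failure occurs at $m$ with probability at most
\[
3^m\exp\Big(-\frac94\kappa\sqrt h\Big)\leq\exp\Big(-\frac{\sqrt3}2(3-\log3)\sqrt h\Big).
\]
Since $3-\log3>1.9>\sqrt\pi$, the constant in the last exponent is strictly larger than $c_*$, by Lemma~\ref{const}. Summing over $m$ proves the lemma.
\end{proof}

\section{Large deviation with the explicit rate: Proof of the main theorem}\label{s:main}

The theorem follows from three propositions. The first is the lower bound.

\begin{prop}\label{low}
For every $\xi>0$,
\[
\liminf_{n\to\infty}\frac1{\sqrt n}\log\pp\big(\T(0,n)\geq(\mu+\xi)n\big)\geq-c_*\sqrt\xi.
\]
\end{prop}

The second reduces the upper bound to a small family of step functions. Call $f\in\kC(h)$ \emph{wide} if
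\[
|\{f\leq s\}|\geq\frac s{\kappa\sqrt h}\qquad\text{for all }s\in[0,h].
\]
Given $\xi>0$ and $\e\in(0,\xi/3)$, put
\begin{equation}\label{par}
h:=\lfloor(\xi-3\e)n\rfloor,\qquad L:=\lceil(\log n)^2\rceil,\qquad R:=L\lceil\sqrt n\,\rceil,\qquad K:=\lfloor\e\sqrt n/L\rfloor.
\end{equation}
Let $\kS_n$ be the set of wide, integer-valued, upper semicontinuous $f\in\kC(h)$ that have at most $K$ jumps, all located in $\Z\cap[-R,2n]$. Such a function is determined by the positions and sizes of its jumps. Hence, for large $n$,
\begin{equation}\label{count}
\#\kS_n\leq\big(3n(h+1)\big)^K=e^{o(\sqrt n)}.
\end{equation}
For $f\in\kS_n$, let $V_f$ be the set of integers $x\geq-R$ at distance more than $L$ from every jump of $f$, and let
\[
\kA_f:=\{t(x,y)\geq f(y)-f(x)\ \text{ for all }x\in V_f,\ y\in\Z\}.
\]

\begin{prop}\label{red}
For every $\xi>0$ and $\e\in(0,\xi/3)$, and all large $n$,
\[
\pp\big(\T(0,n)\geq(\mu+\xi)n\big)\leq2e^{-c_*\sqrt h}+\sum_{f\in\kS_n}\pp(\kA_f).
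\]
\end{prop}

The third compares a profile with a barrier. For any $h>0$ and $f\in\kC(h)$, we measure the strongest constraint on each side of $x\in\R$ by
\[
\rho_\pm(x):=\inf\Big\{\frac{|y-x|}{\sqrt{f(y)-f(x)}}:\ \pm(y-x)>0,\ f(y)>f(x)\Big\},\qquad\inf\varnothing:=\infty.
\]
By monotonicity, rational $y$ suffice in the infimum, so $\rho_\pm$ is measurable. For $a>0$, put
\[
u_\pm(a):=a\wedge\frac{|\{\rho_\pm\leq a\}|}{\sqrt h}.
\]
For the barrier $h\mathbf 1_{[1,\infty)}$, we have $u_+(a)=a$ and $u_-(a)=0$.

\begin{prop}\label{opt}
The barrier is optimal in the following two senses.
\begin{itemize}
\item[(i)] If $f\in\kC(h)$ is wide and $f'=0$ almost everywhere, then $\int(u_++u_-)\,\dd\gamma\geq c_*$.
\item[(ii)] Every $f\in\kC(1)$ satisfies $E(f)\geq c_*$.
\end{itemize}
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We have $E(\mathbf 1_{[1,\infty)})=\int_{-\infty}^1g(1-x)\,\dd x=c_*$. So Proposition~\ref{opt}-(ii) and Lemma~\ref{const} give $r_*=c_*\in(0,\infty)$. By Proposition~\ref{low}, only the upper bound on the probability remains.

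Fix $A>1$ and $\e\in(0,\xi/3)$, and let $f\in\kS_n$. All estimates below hold for large $n$, uniformly in $f$. By independence,
\[
\pp(\kA_f)=\prod_{x\in V_f}p(x),\qquad p(x):=\pp\big(t(x,y)\geq f(y)-f(x)\ \ \forall y\in\Z\big).
\]
Let $x\in V_f$ and $v\in[x,x+1)$, so that $f(v)=f(x)$. If $\rho_\pm(v)$ is finite, the infimum is attained at a jump $y\in\Z$ of $f$, by upper semicontinuity. This jump satisfies $|y-v|\geq L$ and $|y-x|\leq|y-v|+1$. Keeping only these constraints, at most one on each side, we obtain from Lemma~\ref{hit}-(i) and (ii)
\[
p(x)\leq\prod_\pm\min\{1,\ q(\rho_\pm(v))+\eta_L\}.
\]
Once $\eta_L\leq q(1/A)(1/q(A)-1)$, we have $q(\rho)+\eta_L\leq q(\rho\vee A^{-1})/q(A)$ for all $\rho$. Therefore
\[
-\log p(x)\geq\sum_\pm\Big(g\big(\rho_\pm(v)\vee A^{-1}\big)-g(A)\Big)_+=\sum_\pm\int_{1/A}^A\mathbf 1\{\rho_\pm(v)\leq a\}\,\gamma(\dd a).
\]
We integrate this over $v\in V:=V_f+[0,1)$. The set $[-R,\infty)\setminus V$ has measure at most $(2L+1)K\leq3\e\sqrt n$. A point $v<-R$ has $\rho_-(v)=\infty$ and $\rho_+(v)\geq R/\sqrt h>A$. Thus $|\{\rho_\pm\leq a\}\cap V|\geq\sqrt h\,u_\pm(a)-3\e\sqrt n$ for $a\leq A$. By Proposition~\ref{opt}-(i) and $u_\pm(a)\leq a$,
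\[
-\log\pp(\kA_f)\geq(c_*-\delta_A)\sqrt h-6\e g(1/A)\sqrt n,\qquad\delta_A:=2\int_{a\notin[1/A,A]}a\,\gamma(\dd a).
\]
Proposition~\ref{red} and \eqref{count} now give
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\log\pp\big(\T(0,n)\geq(\mu+\xi)n\big)\leq-(c_*-\delta_A)\sqrt{\xi-3\e}+6\e g(1/A).
\]
Let $\e\to0$ and then $A\to\infty$. Since $\delta_A\to0$ by Lemma~\ref{const}, the theorem follows.
\end{proof}

\section{A single barrier: Proof of Proposition~\ref{low}}\label{s:low}

Fix $\e>0$. In this section only, let $h:=\lceil(\xi+\e)n\rceil$ and $\ell:=\lceil n^{4/5}\rceil$. Let $\T_+$ be the first passage time over paths of positive integers, and consider the events
\begin{align*}
\kB&:=\{t(x,1)>h\text{ for all }x\leq0\},\\
\kD&:=\{\T_+(y,n)\geq(\mu-\e)n\text{ for all }1\leq y\leq\ell\},\\
\kJ&:=\{t(x,\ell)<(\mu+\xi)n\text{ for some }x\leq0\}.
\end{align*}
Lemma~\ref{hit}-(iii) gives $\pp(\kB)=\exp(-(c_*+o(1))\sqrt h)$. For $1\leq y\leq\ell$ we have $\T_+(y,n)\geq\T(y,n)\geq F(n)-F(\ell)$, so $\pp(\kD)\to1$ by \eqref{lln}. The events $\kB$ and $\kD$ involve different frogs and are independent. Summing the Gaussian bound of \eqref{refl} over $d\geq\ell$ gives $\pp(\kJ)\leq\exp(-c'n^{3/5})$ for some $c'>0$ and all large $n$.

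Suppose that $\kB$ and $\kD$ occur and $\kJ$ does not. In any path from $0$ to $n$, let $x$ be the last non-positive site and $y$ the next site. If $y\geq\ell$, then $t(x,y)\geq t(x,\ell)\geq(\mu+\xi)n$. Otherwise $t(x,y)\geq t(x,1)>h$, and the rest of the path takes time at least $(\mu-\e)n$. Hence
\[
\pp\big(\T(0,n)\geq(\mu+\xi)n\big)\geq\pp(\kB)\pp(\kD)-\pp(\kJ)=\exp\big(-(c_*+o(1))\sqrt{(\xi+\e)n}\big).
\]
Letting $\e\to0$ proves the proposition.\qed

\section{Reduction to step functions: Proof of Proposition~\ref{red}}\label{s:red}

We use the parameters \eqref{par} and put $N:=\lceil n/L\rceil$. The \emph{blocks} are the intervals $[iL,(i+1)L]$ with $-R/L\leq i<N$. For large $n$ there are at most $n$ of them. Let $D_i$ be the closed time interval with endpoints $F(iL)$ and $F((i+1)L)$. Block $i$ is \emph{slow} if $|D_i|>L^3$, and \emph{fast} otherwise.

\subsection{Slow and fast blocks}

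\begin{lem}\label{blocks}
For all large $n$, with probability at least $1-e^{-c_*\sqrt h}$, there are at most $K$ slow blocks and
\[
\lceil h^{3/4}\rceil+\sum_{i\ \mathrm{fast}}|D_i|\leq(\mu+3\e)n.
\]
\end{lem}

\begin{proof}
If block $i\geq1$ is slow, then \eqref{tri} and the monotonicity of $F$ show that
\[
t(x,(i+1)L)>L^3\qquad\text{for each of the $L$ sites }x\in((i-1)L,iL].
\]
A slow block $i\leq-2$ implies the mirror image of such an event. These events involve disjoint sets of frogs. Each has probability at most $p_n^L$, where $p_n:=\pp(t(0,2L)>L^3)\to0$. Allowing for the blocks $-1$ and $0$, the probability of more than $K$ slow blocks is at most
\begin{equation}\label{slow}
(np_n^L)^{K-1}\leq(ep_n)^{L(K-1)}.
\end{equation}

For a fast block $i\geq0$, we have $|D_i|\leq X_i:=\T(iL,(i+1)L)\wedge L^3$. By \eqref{lln}, $\sum_{i=0}^{N-1}\E X_i\leq N\,\E\T(0,L)\leq(\mu+\e)n$ for large $n$. Since $t(x,y)\geq|x-y|$, the variable $X_i$ depends only on the frogs within distance $L^3$ of $iL$. So the $X_i$ with $i$ in one residue class modulo $3L^2$ are independent. Hoeffding's inequality in each class, with deviation $\e n/(3L^2)$, gives
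\begin{equation}\label{fast}
\pp\Big(\sum_{i=0}^{N-1}X_i>(\mu+2\e)n\Big)\leq3L^2\exp\Big(-\frac{2\e^2n}{9L^{10}}\Big).
\end{equation}
The fast blocks with $i<0$ contribute at most $\lceil\sqrt n\,\rceil L^3=o(n)$, and $h^{3/4}=o(n)$. Finally, $L(K-1)\sim\e\sqrt n$, so the bounds \eqref{slow} and \eqref{fast} are both $o(e^{-C\sqrt n})$ for every $C$.
\end{proof}

\subsection{Proof of Proposition~\ref{red}}
Assume that $F(n)\geq(\mu+\xi)n$ and that the conclusions of Lemmas~\ref{start} and \ref{blocks} hold. It suffices to find $f\in\kS_n$ such that $\kA_f$ occurs.

We stop the clock at the start and whenever a fast block is being crossed. That is, we set
\[
D:=[0,\lceil h^{3/4}\rceil]\cup\bigcup_{i\ \mathrm{fast}}D_i,\qquad G(x):=h\wedge\big|[0,F(x)]\setminus D\big|\quad(x\in\Z).
\]
The function $G$ is integer-valued, vanishes at $0$, is monotone on each side of $0$, and is constant on every fast block. Since $|D|\leq(\mu+3\e)n$, we have $G(x)=h$ for $x\geq n$. By \eqref{tri},
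\begin{equation}\label{triG}
t(x,y)\geq(F(y)-F(x))_+\geq G(y)-G(x)\qquad(x,y\in\Z).
\end{equation}

For $v\in\R$, let $\hat v$ be $v\vee(-R)$ rounded towards zero to a multiple of $L$, and put $f(v):=G(\hat v)$. Then $f\in\kC(h)$ is integer-valued and upper semicontinuous. It can jump only at the outer endpoint of a slow block, so it has at most $K$ jumps, all in $\Z\cap[-R,2n]$.

To check that $f$ is wide, let $s\in[0,h]$ and $m:=\lfloor s/(\kappa\sqrt h)\rfloor$. The sites $x_0,\dots,x_m$ form an interval $\{y,\dots,z\}$ containing $0$. On it, \eqref{grow} gives $F\leq h^{3/4}+s$, and hence $G\leq s$. So $f\leq s$ on $(y-1,z+1)$, which has length $m+2>s/(\kappa\sqrt h)$. Thus $f\in\kS_n$.

By monotonicity, $f\leq G$ on $\Z$. A site $x\in V_f$ lies in some $[iL,(i+1)L]\subset[-R,\infty)$, and this interval contains no jump of $f$. At both of its endpoints $G=f=f(x)$, so $G(x)=f(x)$. Now \eqref{triG} shows that $\kA_f$ occurs.\qed

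\section{Optimality of the barrier: Proof of Proposition~\ref{opt}}\label{s:sun}

Replacing $f$ by $f(\sqrt h\,\cdot)/h$ preserves wideness and the functions $u_\pm$. So we take $h=1$ throughout this section. Write $f_\pm:=\lim_{x\to\pm\infty}f(x)$, so that $0\leq f_-\leq f_+=1$.

\subsection{The rising sun}

\begin{lem}\label{sun}
Let $f\in\kC(1)$ satisfy $f'=0$ almost everywhere. For either sign, all $a>0$ and all $s\in[0,f_\pm)$,
\[
u_\pm(a)\geq\min\big\{|\{f\leq s\}|,\ a\sqrt{f_\pm-s}\big\}.
\]
\end{lem}

\begin{proof}
The right side is at most $a$, so it is enough to prove the bound for $|\{\rho_\pm\leq a\}|$. We treat the plus sign; the same argument applied to $f(-\,\cdot)$ gives the minus sign. Put $\phi:=(f\vee s)\wedge f_+$ and $\lambda:=\sqrt{f_+-s}/a$. Define
\[
M(x):=\sup_{y\geq x}\,(\phi(y)-\lambda y),\qquad U:=\{x:M(x)>\phi(x)-\lambda x\}.
\]
The set $U$ is the shadow cast by the graph of $\phi$ under rays of slope $\lambda$ coming from the right. For $x\in U$ there is $y>x$ with
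\[
0<\lambda(y-x)<\phi(y)-\phi(x)\leq\min\{f_+-s,\ f(y)-f(x)\}\leq\sqrt{(f_+-s)(f(y)-f(x))}.
\]
Hence $U\subset\{\rho_+\leq a\}$. If $U$ contains $\{f\leq s\}$, we are done.

Otherwise choose $x\notin U$ with $\phi(x)=s$. The function $M$ is non-increasing, so it is differentiable almost everywhere. Also $\phi'=0$ almost everywhere. The non-negative function $v\mapsto M(v)-\phi(v)+\lambda v$ vanishes off $U$, so its derivative is zero wherever it exists off $U$. Thus $M'=-\lambda$ almost everywhere off $U$. For $b>x$, Lebesgue's inequality for monotone functions gives
\[
\lambda(b-x-|U|)\leq\int_x^b(-M'(v))\,\dd v\leq M(x)-M(b)\leq s-\phi(b)+\lambda(b-x).
\]
Letting $b\to\infty$, we find $|U|\geq(f_+-s)/\lambda=a\sqrt{f_+-s}$.
\end{proof}

\subsection{Proof of Proposition~\ref{opt}-(i)}
Let $I_\pm:=\int u_\pm\,\dd\gamma$. The set $\{f\leq f_-\}$ has infinite measure, so Lemma~\ref{sun} with $s=f_-$ gives $u_+(a)\geq a\sqrt{1-f_-}$. (This is trivial if $f_-=1$.) Integrating, we get
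\begin{equation}\label{one}
(1-f_-)c_*^2\leq I_+^2.
\end{equation}

Next, if $\kappa u_\pm(a)<s<f_\pm$, then wideness gives $|\{f\leq s\}|>u_\pm(a)$. So Lemma~\ref{sun} forces $u_\pm(a)^2\geq a^2(f_\pm-s)$. Letting $s\downarrow\kappa u_\pm(a)$ yields
\[
f_\pm a^2\leq u_\pm(a)\big(u_\pm(a)+\kappa a^2\big),
\]
which is also true when $\kappa u_\pm(a)\geq f_\pm$. Take square roots and integrate against $\gamma$. The Cauchy--Schwarz inequality and Lemma~\ref{const} give
\begin{equation}\label{two}
f_\pm c_*^2\leq I_\pm(I_\pm+\kappa c_*).
\end{equation}
The increasing function $I\mapsto I(I+\kappa c_*)$ takes the value $\frac34\kappa^2c_*^2=c_*^2$ at $I=\kappa c_*/2$. Since $f_+=1$, the plus case of \eqref{two} therefore says that $\kappa c_*\leq2I_+$. Adding \eqref{one} to the minus case of \eqref{two}, we conclude that
\[
c_*^2\leq I_+^2+I_-^2+\kappa c_*I_-\leq(I_++I_-)^2.
\]
This proves (i).\qed

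\subsection{Proof of Proposition~\ref{opt}-(ii)}
We may assume that $E(f)<\infty$. Lemma~\ref{hit}-(ii) gives
\[
\theta_f(x)\leq q(\rho_+(x))\,q(\rho_-(x)).
\]
If $f'(x)$ exists and is non-zero, then one of $\rho_\pm(x)$ vanishes, and so $\theta_f(x)=0$. As $f$ is differentiable almost everywhere and $E(f)<\infty$, it follows that $f'=0$ almost everywhere. If $f$ is wide, Fubini's theorem and part (i) give
\[
E(f)\geq\sum_\pm\int_\R g(\rho_\pm(x))\,\dd x=\sum_\pm\int|\{\rho_\pm\leq a\}|\,\gamma(\dd a)\geq c_*.
\]

If $f$ is not wide, we argue as in Lemma~\ref{start}. The function $W(s):=|\{f<s\}|\in[0,\infty]$ is non-decreasing and left-continuous. Hence $s-\kappa W(s)$ is upper semicontinuous, and attains its maximum over $[0,1]$ at some $s_0$. The maximum is positive because $f$ is not wide. So the interval $J:=\{f<s_0\}$ has length $w<s_0/\kappa<1$, and $w>0$ because $f(x)\to0$ as $x\to0$. Maximality gives $W(s)\geq w-(s_0-s)/\kappa$. Therefore
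\[
\int_J(s_0-f(x))\,\dd x=\int_0^{s_0}W(s)\,\dd s\geq\int_{s_0-\kappa w}^{s_0}\Big(w-\frac{s_0-s}\kappa\Big)\dd s=\frac{\kappa w^2}2.
\]
For $x\in J$, the event defining $\theta_f(x)$ keeps the Brownian motion in $J$ during $[0,s_0-f(x))$. By Lemmas~\ref{exit}-(i) and \ref{const},
\[
E(f)\geq\frac{\pi^2}{2w^2}\cdot\frac{\kappa w^2}2-w\log\frac4\pi\geq\frac{\pi^2}4-\log\frac4\pi>2>c_*.
\]
This proves (ii), and completes the proof of Theorem~\ref{main}.\qed

\end{document}
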